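\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{\bf Nonconvex sampling beyond bounded perturbations:\\ dimension-free Cheeger constants and the zero-one loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Running time bounds for nonconvex sampling depend on an isoperimetric constant of the target. For a rough empirical loss, the standard way to control this constant is to find a well-behaved potential at uniform distance $O(1)$. We prove that the distance can be as large as $cd$ in dimension $d$, provided the difference is a sum of functions of incoherent linear forms. These functions may be arbitrary measurable functions, and there may be many more than $d$ of them. The Poincar\'e and Cheeger constants remain dimension-free, and a simple Markov chain with spectral gap $1/8$ reduces sampling to the unperturbed problem. The condition is deterministic. It is optimal up to a constant factor for well-conditioned potentials unless $\mathsf{NP}=\mathsf{RP}$.

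As an application, we show that the annealed Metropolis-adjusted Langevin algorithm samples the Gibbs distribution of the exact zero-one loss of linear classifiers in polynomial time. The result holds for Gaussian covariates, at sample sizes nearly linear in $d$, and at temperatures low enough to learn. With $n$ examples, random classification noise and $m$ adversarial label flips, the output has excess error $O((m+d\log n)/n)$.

The proof writes the target as a mixture of affine sections of the unperturbed measure, and establishes a spectral gap for the mixing measure.
\end{abstract}

\section{Introduction}

Many distributions in statistics and machine learning combine a convex potential with one loss term for each data vector. When the losses are nonconvex or discontinuous, it is rarely known whether such a distribution can be sampled efficiently.

\begin{problem}\label{p:1}
Given $U:\R^d\to\R$, vectors $a_1,\dots,a_n\in\R^d$, bounded measurable functions $f_j:\R\to\R$ and $\eps>0$, sample with total variation error $\eps$ from
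\[
\pi(x)\propto \exp\Big(-U(x)-\sum_{j=1}^n f_j(a_j^\top x)\Big).
\]
\end{problem}

\noindent The leading example is the Gibbs classifier of PAC-Bayesian learning \cite{Cat,JT}.

\begin{problem}\label{p:2}
Given examples $(a_j,y_j)\in\R^d\times\{\pm1\}$, let $\err(\theta)=\#\{j:y_ja_j^\top\theta<0\}$. Sample from $\pi_\beta(\theta)\propto\exp(-\beta\err(\theta)-|\theta|^2/2)$, for $\beta$ large enough that a sample is an accurate classifier.
\end{problem}

Mangoubi and Vishnoi \cite{MV} bounded the mixing time of the Metropolis-adjusted Langevin algorithm (MALA) in terms of the Cheeger constant $\psi_\pi$. They used incoherence of the data to permit longer steps. To bound the Cheeger constant of a nonconvex target, they used the perturbation principle of \cite{HS,AK}: changing the potential by at most $B$ changes $\psi_\pi$ by a factor $e^{O(B)}$.

This principle tolerates only $B=O(\log d)$ in polynomial time, whereas the natural scale of a potential in dimension $d$ is $d$. In Problem~\ref{p:2}, learning requires $\beta n\gtrsim d$, and $\beta\err$ deviates from its mean by about $\beta\sqrt{nd}$. The principle therefore applies only when $n$ is about $d^3$ or larger, although nearly linearly many examples suffice statistically.

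\paragraph{Our contributions.}
We show that incoherence also controls the Cheeger constant itself (Theorem~\ref{t:main}). For example, suppose that $U$ is convex and well conditioned, and that the $a_j$ are Gaussian or satisfy a restricted isometry condition. Then $\psi_\pi\ge c$ for \emph{all} measurable $f_j$ with values in $[0,cd/n]$. The perturbation principle gives only $e^{-\Theta(d)}$ here. A sample costs $\tilde O(\sqrt d)$ draws from well-conditioned log-concave distributions, with no warm start. If the small constant in our condition is replaced by a large one, sampling is NP-hard (Theorem~\ref{t:hard}).

We then solve Problem~\ref{p:2} for Gaussian covariates at sample sizes nearly linear in $d$ (Theorem~\ref{t:01}). The algorithm is MALA with annealing on the unmodified zero-one loss. It needs no surrogate loss and no initial estimate.

\section{Previous results}

\paragraph{Previous results for sampling.}
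The cost of sampling a smooth target with a \emph{given} isoperimetric constant has fallen greatly since \cite{MV}. Sharper bounds for MALA appear in \cite{CLA,CG}. The dimension dependence of the query complexity is now subpolynomial for well-conditioned log-concave targets \cite{OAI}. The same holds under a log-Sobolev inequality, or a Poincar\'e inequality with a warm start \cite{Guo}. The nonconvex bounds take isoperimetry as a hypothesis.

Table~\ref{tab} lists the main general criteria for verifying this hypothesis. The closest to ours are those for weakly interacting spins \cite{OR,BB}. They allow one nonconvex function per coordinate and start from a product measure. In Problem~\ref{p:1} with $n>d$, no choice of coordinates makes the losses separable. Isoperimetry is also known for several mean-field spin glasses \cite{AJKPV,HMRW,DHMR}, whose Hamiltonians are smooth random functions. We use no regularity of the losses, and they may be chosen after the data.

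\begin{table}[h]\centering
\begin{tabular}{|l|l|c|}\hline
Criterion & Perturbation & Oscillation on a ball of radius $\sqrt d$\\\hline
\cite{HS,AK} & arbitrary & $O(1)$\\
\cite{AS} & $O(1)$-Lipschitz & $O(\sqrt d)$\\
\cite{OR,BB} & functions of single coordinates & $O(d)$\\
This paper & functions of $n\ge d$ incoherent linear forms & $cd$\\\hline
\end{tabular}
\caption{Perturbations of a standard Gaussian that keep a dimension-free Poincar\'e constant.}\label{tab}
\end{table}

\paragraph{Previous results for the zero-one loss.}
Zhang, Liang and Charikar \cite{ZLC}, and then \cite{MV}, minimize a smoothed zero-one loss with Langevin algorithms. Both compare the empirical and population potentials uniformly, and \cite{MV} takes $n\gtrsim d^4$ for fixed noise and accuracy parameters. Algorithms based on convex surrogates attain error $O(\mathrm{OPT})+\eps$ under adversarial label noise \cite{ABL}, but they do not sample $\pi_\beta$. The statistical theory of Gibbs classifiers is well developed \cite{Cat,JT,SM}. To our knowledge, no polynomial-time sampler was known at sample sizes nearly linear in $d$.

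\section{Algorithms}

\subsection{Pinning algorithm}
Set $w_j=\exp(\sup f_j-f_j)-1\ge0$. We often write $w_j$ for $w_j(a_j^\top x)$, so that
\[
\pi(x)\propto e^{-U(x)}\prod_j(1+w_j).
\]
For an affine subspace $E$, the \emph{section} $\mu_E$ is the probability measure on $E$ with density proportional to $e^{-U}$.

\medskip\noindent\textbf{Algorithm 1} (one step from $x$).
\begin{enumerate}\itemsep0pt
\item Form $I\subseteq[n]$ by including each $j$ independently with probability $w_j/(1+w_j)$.
\item Draw the next point from $\mu_E$, where $E=\{x':a_i^\top x'=a_i^\top x\text{ for all }i\in I\}$.
\end{enumerate}
The losses do not appear in the second step. If $U$ is strongly convex, that step is a log-concave sampling problem whose condition number is at most that of $U$.

\subsection{Annealed MALA}
\textbf{Algorithm 2} (input $\beta$, step size $\eta$, run length $i_{\max}$). Draw $\theta\sim N(0,I_d)$. For $l=1,\dots,n$, repeat the following $i_{\max}$ times.
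\begin{enumerate}\itemsep0pt
\item With probability $1/2$ stay put. Otherwise propose $\theta'=(1-\eta^2/2)\theta+\eta Z$, where $Z\sim N(0,I_d)$.
\item Accept with probability $\min\{1,\exp(\frac{l\beta}{n}(\err(\theta)-\err(\theta'))+\frac{\eta^2}{8}(|\theta|^2-|\theta'|^2))\}$.
\end{enumerate}
Since $\nabla\err=0$ almost everywhere, stage $l$ is lazy MALA for $\pi_{l\beta/n}$.

\section{Assumptions and notation}

\subsection{Smoothness and incoherence assumptions}
Fix an integer $1\le k\le d-2$ and a number $\kappa\ge1$.

\begin{assumption}\label{a:1}
$U$ is $C^2$, $\|\nabla^2U\|\le\kappa$, and $\liminf_{|x|\to\infty}U(x)/|x|>0$. Every section of codimension at most $k+1$ has Poincar\'e constant at most $1$.
\end{assumption}

This holds if $I_d\preceq\nabla^2U\preceq\kappa I_d$. Our application to the zero-one loss uses a nonconvex $U$.

We require any $k+1$ of the $a_j$ to be linearly independent. Let $\Pi_I$ be the orthogonal projection onto $\{a_i:i\in I\}^\perp$, and let $e_{j,I}=\Pi_Ia_j/|\Pi_Ia_j|$. Define the \emph{weighted incoherence}
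\[
\Phi(w)=\max_{|I|\le k}\ \sup_{x\in\R^d}\Big\|\sum_{j\notin I}w_j(a_j^\top x)\,e_{j,I}e_{j,I}^\top\Big\|.
\]
Taking a trace at $I=\emptyset$ gives $\sum_jw_j\le d\,\Phi(w)$ everywhere.

\begin{assumption}\label{a:2}
There are positive functions $\hat w_j\ge w_j$ and $\ell\ge0$ such that each $x\mapsto\log\hat w_j(a_j^\top x)$ is $\ell$-Lipschitz, and
\[
\Phi(w)\le\frac{k}{2d},\qquad \Lambda:=100\kappa^2\,\Phi(\hat w)+3\ell^2\,\Phi(w)\le\frac12 .
\]
\end{assumption}

The simplest choice takes the $\hat w_j$ constant and $\ell=0$. Nonconstant envelopes give better results when the $w_j$ are supported on thin slabs.

\subsection{Cheeger constants and other notation}
The Poincar\'e constant of $\pi$ is the least $C_P$ such that $\Var_\pi f\le C_P\E_\pi|\nabla f|^2$ for all Lipschitz $f$. The Cheeger constant $\psi_\pi$ is the infimum of $\pi^+(S)/\pi(S)$ over sets with $0<\pi(S)\le1/2$, where $\pi^+$ is the Minkowski boundary measure. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_F$ for the Frobenius norm. The letters $c,C$ denote positive constants that may change from line to line.

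\section{Main results}

\subsection{Main theorems for sampling}

\begin{theorem}[sampling]\label{t:main}
Under Assumptions~\ref{a:1} and~\ref{a:2}, the following hold with absolute constants.
\begin{enumerate}\itemsep0pt
\item[(i)] $\pi$ has Poincar\'e constant at most $8$, and $\psi_\pi\ge c/\sqrt\kappa$. If $U$ is convex, then $\psi_\pi\ge c$.
\item[(ii)] Algorithm 1 is reversible for $\pi$ and has spectral gap at least $1/8$.
\item[(iii)] Problem~\ref{p:1} can be solved with $O(\sqrt d\log(d/\eps))$ draws from sections, without a warm start.
\end{enumerate}
\end{theorem}

For bounded $\kappa$, the threshold in Assumption~\ref{a:2} has the right order.

\begin{theorem}[hardness]\label{t:hard}
There is a constant $C$ with the following property. Consider instances with $U=|x|^2/2$, $n=d$, $k=d-2$, step functions $w_j$, and constant envelopes satisfying $\Phi(\hat w)\le C$. Unless $\mathsf{NP}=\mathsf{RP}$, no polynomial-time algorithm solves Problem~\ref{p:1} with $\eps=1/2$ on all such instances.
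\end{theorem}

\begin{remark}\rm
The projections in the definition of $\Phi$ cannot be dropped. On $\R^{d+1}$, multiply the standard Gaussian density by
\[
\prod_{i=1}^d\big(1+\delta\cos(\sqrt d\,x_i)\big)\big(1+\delta\cos(\sqrt d\,x_i+x_0)\big).
\]
The directions $e_i$ and $e_i+e_0/\sqrt d$ satisfy $\|\sum a_ja_j^\top\|\le3$. Yet the density of $x_0$ is proportional to $(1+o(1))e^{-x_0^2/2}(1+\frac{\delta^2}2\cos x_0)^d$. So $\psi_\pi$ is exponentially small for every fixed $\delta\in(0,1)$.
\end{remark}

\subsection{Applications}

\paragraph{Arbitrary bounded losses.}

\begin{corollary}\label{c:rip}
Let $n\ge d\ge4$ and $I_d\preceq\nabla^2U\preceq\kappa I_d$, and let $f_j:\R\to[0,\beta]$ be measurable.
\begin{enumerate}\itemsep0pt
\item[(a)] Suppose that the $a_j$ are unit vectors with $\|\sum a_ja_j^\top\|\le Kn/d$. Suppose also that, for some $d/K\le k\le d-2$, any $k+1$ of them form a matrix with least singular value at least $1/2$. Then Theorem~\ref{t:main} applies whenever $n\beta\le cd/(K\kappa)^2$.
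\item[(b)] Suppose that the $a_j$ are independent standard Gaussians. With probability at least $1-e^{-n}$, Theorem~\ref{t:main} applies simultaneously to all such $U$ and $f_j$ with $n\beta\le c_0d/\kappa^2$. Here $c_0\in(0,1)$ is absolute.
\end{enumerate}
\end{corollary}

\paragraph{Linear classifiers with zero-one loss.}
Fix an unknown unit vector $\theta^\star$. Let the examples be independent, with $a_j\sim N(0,I_d)$ and
\[
\E[y_j\mid a_j]=\operatorname{sign}(a_j^\top\theta^\star)\;q(|a_j^\top\theta^\star|).
\]
Here $q:(0,\infty)\to(0,1]$ is concave, and hence nondecreasing. An adversary then inspects the data and flips up to $m$ labels. Constant $q$ gives random classification noise, and $q\equiv1$ gives the agnostic model. Logistic and probit noise are also included.

\begin{theorem}[zero-one loss]\label{t:01}
There are $c_*,C_*>0$, depending only on $q(1)$, with the following property. Let $C_*\le d\le n\le e^{c_*d}$, $e^{-c_*d}\le\eps<1$ and $r\in(0,1]$. Suppose that
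\[
n\ge C_*\,\frac{m+d\log n}{r\,q(r)^{11}},\qquad 0\le\beta\le\beta_r:=\frac{d}{n\,r\,q(r)} .
\]
With probability at least $1-e^{-c_*d}$ over the data, the following hold for every choice of flips.
\begin{enumerate}\itemsep0pt
\item[(i)] Algorithm 2, with $1/\eta$ and $i_{\max}$ polynomial in $n/\eps$, samples $\pi_\beta$ with total variation error $\eps$.
\item[(ii)] With $\pi_{\beta_r}$-probability at least $1-e^{-c_*d}$, the angle between $\theta$ and $\theta^\star$ is at most $C_*r$.
\end{enumerate}
\end{theorem}

For constant $q$, taking the smallest allowed $r$ gives excess error $O((m+d\log n)/n)$. This is the classical guarantee for exact minimization of the zero-one loss. For $q(s)=\min(s,1)$, which vanishes linearly at the decision boundary as in \cite{ZLC,MV}, any fixed accuracy needs $O(d\log d)$ examples.

The theorem has limits. The models of \cite{ZLC,MV} assume only a lower bound on $q$, and we do not cover that whole class. We have not optimized the exponent $11$ or the degree of the running time. We make no claim for $\beta>\beta_r$, so the Bayes posterior at a fixed noise rate is not covered.

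\section{Technical overview}

\subsection{Proof for sampling}
Expand $\prod_j(1+w_j)=\sum_I\prod_{i\in I}w_i$. Once the values $a_i^\top x$ for $i\in I$ are fixed, or \emph{pinned}, the term indexed by $I$ is constant. Hence $\pi$ is an exact mixture of sections of $e^{-U}$, however rough the losses are. Expansions of this type are classical. They underlie the Edwards--Sokal coupling \cite{ES}, pinning models for interfaces \cite{BV} and Firefly Monte Carlo \cite{MA}.

A mixture of well-connected measures can still have a bottleneck, so we must control the law of the pins. We equip that law with a birth-and-death chain and apply the Bochner identity of Boudou, Caputo, Dai Pra and Posta \cite{BCDP}. The only term of the wrong sign is bounded by the variance of a sum $\sum_jw_jh_j(a_j^\top x)$ under a single section. We need this bound for arbitrary $h_j$, without using their derivatives. Lemma~\ref{l:inf} supplies it by the $L^2$ method used in \cite{CFM}. The lemma is a weighted variance analogue of Brascamp--Lieb subadditivity \cite{CLL}, and plays the role of spectral independence \cite{ALO}.

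\subsection{Proof for the zero-one loss}
We split each loss into a smooth step and a remainder supported on a thin slab. The sum of the smooth steps is close to the population loss in its first two derivatives. The population potential is not convex, but it is radial in a suitable chart, and this lets us verify Assumption~\ref{a:1}. The remainders have total size proportional to $d$, and Theorem~\ref{t:main} absorbs them. This gives isoperimetry up to exponentially small sets at every temperature. As in \cite{HMRW}, that is enough for annealing.

\section{Bounding the influence of the data directions}

\begin{lemma}\label{l:inf}
Let $|I|\le k$, and let $E$ be a translate of the range of $\Pi_I$. Under Assumptions~\ref{a:1} and~\ref{a:2}, with expectations taken under $\mu_E$, all square-integrable $f$ and $h_j=h_j(a_j^\top x)$ satisfy
\begin{align}
\sum_{j\notin I}\E\Big[w_j\,\big(\E[f\mid a_j^\top x]-\E f\big)^2\Big]&\le\Lambda\Var f,\label{e:inf}\\
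\Var\Big(\sum_{j\notin I}w_jh_j\Big)&\le\Lambda\sum_{j\notin I}\E[w_jh_j^2].\label{e:dual}
\end{align}
\end{lemma}

\begin{proof}
Inequality \eqref{e:dual} is the adjoint of \eqref{e:inf}, so we prove \eqref{e:inf}. All derivatives are taken within $E$. Let $\mathcal L=\Delta-\nabla U\cdot\nabla$. By (F1) in the appendix, we may assume that $f=-\mathcal L\phi$ with $\phi\in C_c^\infty(E)$. Then $\E|\nabla\phi|^2=\operatorname{Cov}(f,\phi)$. The Poincar\'e inequality and Bochner's formula give
\begin{equation}\label{e:reg}
\E|\nabla\phi|^2\le\E f^2,\qquad \E\|\nabla^2\phi\|_F^2\le\E f^2+\kappa\E|\nabla\phi|^2\le2\kappa\,\E f^2 .
\end{equation}

Fix $j\notin I$. Put $t=e_{j,I}^\top x$, and let $\partial$ be the derivative along $e_{j,I}$. On $E$, the variable $a_j^\top x$ is an invertible affine function of $t$. Let $e^{-V}$ be the density of $t$. Then
\begin{equation}\label{e:V}
V''=\E[\partial^2U\mid t]-\Var(\partial U\mid t)\le\kappa .
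\end{equation}
Conditioning on $t$ gives a section of codimension at most $k+1$. Since $\partial U$ is $\kappa$-Lipschitz, $\Var(\partial U\mid t)\le\kappa^2$.

The function $G(t)=\E[\partial\phi\mid t]$ is $C^1$ with compact support. For any test function $\chi$ we have $\E[f\chi(t)]=\E[G\chi'(t)]$, so $\E[f\mid t]=V'G-G'$. Also $G'=\E[\partial^2\phi\mid t]-\operatorname{Cov}(\partial\phi,\partial U\mid t)$. Thus
\begin{equation}\label{e:G}
G^2\le\E[(\partial\phi)^2\mid t],\qquad G'^2\le2\,\E[(\partial^2\phi)^2+\kappa^2(\partial\phi)^2\mid t].
\end{equation}

To handle the unbounded factor $V'$, let $T=\operatorname{sign}(V')(|V'|-\ell)_+$. Then $TV'=T^2+\ell|T|$. Almost everywhere in $t$, we have $T'\le\kappa$ and $|\hat w_j'|\le\ell\hat w_j$. Integration by parts gives
\[
\E[\hat w_jTV'G^2]=\E[(\hat w_jTG^2)']\le\E\big[\hat w_j(\ell|T|G^2+\kappa G^2+2|TGG'|)\big].
\]
Cancel the terms containing $\ell$, and use $2|TGG'|\le\frac12T^2G^2+2G'^2$. This yields
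\[
\E[\hat w_jT^2G^2]\le\E[\hat w_j(2\kappa G^2+4G'^2)].
\]
Since $(V'G-G')^2\le3(\ell^2G^2+T^2G^2+G'^2)$, it follows from \eqref{e:G} that
\[
\E\big[w_j\,\E[f\mid t]^2\big]\le\E\big[(3\ell^2w_j+36\kappa^2\hat w_j)(\partial\phi)^2+30\hat w_j(\partial^2\phi)^2\big].
\]
Now use $(\partial^2\phi)^2\le|\nabla^2\phi\,e_{j,I}|^2$ and sum over $j$. By the definition of $\Phi$, the sum is at most
\[
\big(3\ell^2\Phi(w)+36\kappa^2\Phi(\hat w)\big)\E|\nabla\phi|^2+30\,\Phi(\hat w)\,\E\|\nabla^2\phi\|_F^2 .
\]
By \eqref{e:reg}, this is at most $\Lambda\E f^2$.
\end{proof}

\section{Bounding the spectral gap of the pins}

Let $P$ be the law of $(x,I)$ with density proportional to $e^{-U(x)}\prod_{i\in I}w_i$. Its $x$-marginal is $\pi$, and the law of $I$ given $x$ is the one used in Algorithm~1. Let $\xi=\{(i,a_i^\top x):i\in I\}$ be the set of pins. Given $\xi$, the law of $x$ is the section on the subspace cut out by the pins. We write $\E_\xi$ and $\Var_\xi$ for its expectation and variance.

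Let $Q$ be $P$ conditioned on $|I|\le k$, and let $Q_x$ be its $x$-marginal. Since $\sum_jw_j\le k/2$, Markov's inequality gives $P(|I|\le k\mid x)\ge1/2$ for every $x$. Hence
\begin{equation}\label{e:PQ}
\pi\le2Q_x,\qquad Q\le2P .
\end{equation}

For $|\xi|<k$, define a measure $b_\xi$ on new pins by
\[
\int h\,db_\xi=\sum_{j\notin I}\E_\xi\big[w_j\,h(j,a_j^\top x)\big].
\]
Set $b_\xi=0$ if $|\xi|=k$. Adding $j$ to $I$ multiplies the density of $P$ by $w_j$. Therefore, for bounded $H$,
\begin{equation}\label{e:mecke}
\E_Q\sum_{z\in\xi}H(\xi-z,z)=\E_Q\int H(\xi,z)\,b_\xi(dz).
\end{equation}
Put $D_zg(\xi)=g(\xi+z)-g(\xi)$ and $\mathcal E(g)=\E_Q\int(D_zg)^2\,b_\xi(dz)$.

\begin{lemma}\label{l:gap}
Every bounded function $g$ of $\xi$ satisfies $(1-\Lambda)\Var_Qg\le\mathcal E(g)$.
\end{lemma}

\begin{proof}
Define $\mathcal Ag=B-S$, where
\[
B=\int D_zg(\xi)\,b_\xi(dz),\qquad S=\sum_{z\in\xi}D_zg(\xi-z).
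\]
This generates a jump process with total rate at most $3k/2$. By \eqref{e:mecke} it is reversible for $Q$, and $-\E_Q[g\mathcal Ag]=\mathcal E(g)$. If $\mathcal E(g)=0$, removing the pins one at a time shows that $g=g(\emptyset)$ almost surely. By the spectral theorem, it suffices to prove $\E_Q(\mathcal Ag)^2\ge(1-\Lambda)\mathcal E(g)$.

Let $R_\xi(dz,dz')=b_\xi(dz)\,b_{\xi+z}(dz')$. This measure is zero if $|\xi|\ge k-1$. Otherwise, by conditioning,
\[
\iint h\,dR_\xi=\sum_{j\ne l,\ j,l\notin I}\E_\xi\big[w_jw_l\,h\big((j,a_j^\top x),(l,a_l^\top x)\big)\big].
\]
In particular $R_\xi$ is symmetric. Write $D^2=D_zD_{z'}g(\xi)$. Applying \eqref{e:mecke} once to the diagonal terms of $S^2$, twice to its other terms, and once to $SB$, we get
\begin{align*}
\E_QS^2&=\mathcal E(g)+\E_Q\iint(D_zg+D^2)(D_{z'}g+D^2)\,dR_\xi,\\
\E_Q[SB]&=\E_Q\iint D_zg\,(D_{z'}g+D^2)\,dR_\xi .
\end{align*}
By symmetry, the terms linear in $D^2$ cancel in $\E_Q(B-S)^2$. Hence
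\[
\E_Q(\mathcal Ag)^2=\mathcal E(g)+\E_Q\iint(D^2)^2\,dR_\xi-\E_Q\Big[\iint D_zg\,D_{z'}g\,dR_\xi-B^2\Big].
\]
If $|\xi|\ge k-1$, the last bracket is nonpositive. Otherwise put $h_j(t)=D_{(j,t)}g(\xi)$. The bracket then equals
\[
\Var_\xi\Big(\sum_{j\notin I}w_jh_j\Big)-\sum_{j\notin I}\E_\xi[w_j^2h_j^2].
\]
By \eqref{e:dual}, this is at most $\Lambda\int(D_zg)^2\,b_\xi(dz)$.
\end{proof}

\section{Proof of main theorem for sampling}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $f$ be bounded and put $g(\xi)=\E_\xi f$. By \eqref{e:inf}, $\mathcal E(g)\le\Lambda\E_Q\Var_\xi f$. Since $\Lambda\le1/2$, Lemma~\ref{l:gap} gives $\Var_Qg\le\E_Q\Var_\xi f$. The law of total variance and \eqref{e:PQ} now give
\begin{equation}\label{e:key}
\Var_\pi f\le2\Var_Qf\le4\,\E_Q\Var_\xi f\le8\,\E_P\Var_\xi f .
\end{equation}

(i) Apply the Poincar\'e inequality of each section in the third expression, and then use $Q\le2P$. This gives the constant $8$, and unbounded $f$ follow by truncation. By (F2), each of these sections also satisfies $\Var_\xi f\le C\sqrt\kappa\,\E_\xi|\nabla f|$ for Lipschitz $f$ with values in $[0,1]$. Hence $\Var_\pi f\le C\sqrt\kappa\,\E_\pi|\nabla f|$. Approximating indicator functions gives the bound on $\psi_\pi$. For convex $U$, (F2) holds without the factor $\sqrt\kappa$.

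(ii) Algorithm 1 is the two-component Gibbs sampler for $(x,\xi)$ under $P$. It is therefore reversible and positive semidefinite, with Dirichlet form $\E_P\Var_\xi f$. Apply \eqref{e:key}.

(iii) For $u\in[0,1]$, replace $w_j$ by $uw_j$, which preserves the assumptions. Denote the resulting laws by $P_u,\pi^u$ and the normalizing constant by $Z(u)$. Then $(u\partial_u)^2\log Z=\Var_{P_u}|I|$. Put $p_j=uw_j/(1+uw_j)$. Conditioning on $x$, and using \eqref{e:key} and \eqref{e:dual} with $h_j=1/(1+uw_j)$, we find
\[
\Var_{P_u}|I|\le\E\sum_jp_j+\Var_{\pi^u}\Big(\sum_jp_j\Big)\le3ud .
\]
Let $T=\lceil\sqrt d\rceil$ and $u_l=(l/T)^2$. For $l\ge1$, $u=u_l$ and $u'=u_{l+1}$,
\[
1+\chi^2(\pi^u\|\pi^{u'})\le1+\chi^2(P_u\|P_{u'})=\frac{Z(u^2/u')Z(u')}{Z(u)^2}\le e^{3u'd\log^2(u'/u)}\le e^{48}.
\]
Also $\pi^0/\pi^{u_1}\le Z(u_1)/Z(0)\le e$. Start with a draw from $\pi^0=\mu_{\R^d}$, and run Algorithm 1 for $O(\log(d/\eps))$ steps at each of $u_1,\dots,u_T$. By (ii), each stage adds at most $\eps/T$ to the total variation error.
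\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:rip}]
In both parts $\beta\le1$, so we can take $\hat w_j=2\beta$ and $\ell=0$. In (a), $|\Pi_Ia_j|\ge1/2$, and so $\Phi(\hat w)\le8K\beta n/d$.

In (b), take $k=\lfloor d/4\rfloor$. Given $(a_i)_{i\in I}$, the $e_{j,I}$ are independent and uniform on the unit sphere of a space of dimension at least $3d/4$. Thus $\E\exp(cd\,(e_{j,I}^\top v)^2)\le2$ for every unit $v$. Chernoff's bound and a $1/4$-net give $\|\sum_je_{j,I}e_{j,I}^\top\|\le Cn/d$ with probability at least $1-e^{-2n}$. A union bound over $I$ gives $\Phi(\hat w)\le C\beta n/d$.
\end{proof}

We will also need an anticoncentration bound.

\begin{lemma}\label{l:anti}
In the setting of Theorem~\ref{t:main}, suppose that $w_j\le2$, and that $|\Pi_Ia_j|\ge\varrho>0$ whenever $|I|\le k+2$ and $j\notin I$. For any set $J$ of three indices and any numbers $t_j$,
\[
\pi\big(|a_j^\top x-t_j|\le\Delta\text{ for all }j\in J\big)\le C(\sqrt\kappa\,\Delta/\varrho)^3 .
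\]
\end{lemma}

\begin{proof}
Deleting the three factors indexed by $J$ changes probabilities by a factor of at most $27$. By \eqref{e:PQ}, the new measure is at most twice a mixture of sections with at most $k$ pins, none of them in $J$. Inequality \eqref{e:V} holds on every section. A probability density $e^{-V}$ with $V''\le\kappa$ is at most $\sqrt\kappa$, as one sees by integrating the Taylor bound for $V$. Apply this three times, conditioning on one linear form after another.
\end{proof}

\section{Proof of Theorem \ref{t:hard}}

Let $A$ be the adjacency matrix of a cubic graph on $d$ vertices. The matrix $H=I_d+A/6$ has spectrum in $[1/2,3/2]$. Let the $a_j$ be the rows of $H^{-1/2}$. Rounding them to polynomially many bits does not affect the argument. We have $|\Pi_Ia_j|^2\ge2/3$ and $\|\sum a_ja_j^\top\|\le2$. For constants $L\ge1$ and $\Gamma$, set
\[
w_j(s)=\Gamma\,\one\{||s|-L|\le1\},\qquad \hat w_j=\Gamma .
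\]
Then $\Phi(\hat w)\le3\Gamma$.

Under $\pi$, the vector $s=H^{-1/2}x$ has density proportional to $e^{-s^\top Hs/2}\prod_j(1+w_j(s_j))$. On the orthant with signs $\sigma\in\{\pm1\}^d$, write $s=L\sigma+u$. Since $\|H\sigma\|_\infty\le3/2$,
\[
\sum_j\Big(\frac{u_j^2}4-\frac{3L|u_j|}2\Big)\le\frac{s^\top Hs-L^2\sigma^\top H\sigma}2\le\sum_j\Big(\frac{3u_j^2}4+\frac{3L|u_j|}2\Big).
\]
Choose $\Gamma\ge\int_\R e^{3L|t|/2-t^2/4}dt$ and integrate coordinate by coordinate. The mass of the orthant is $(1+\Gamma)^d\exp(-L^2\sigma^\top H\sigma/2\pm CLd)$. Its probability is therefore proportional to
\[
\exp\big(L^2\operatorname{cut}(\sigma)/3\pm CLd\big).
\]
With probability $1-e^{-d}$, a sample from $\pi$ thus gives a cut within $Cd/L$ of the maximum. For a large constant $L$, finding such a cut is NP-hard, because MAX-CUT on cubic graphs is APX-hard \cite{BK}. \qed

\section{Proof of Theorem \ref{t:01}}

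Constants may now depend on $q(1)$. The constants $C_*$ and $c_*$ are chosen last. Put $N=m+d\log n$, and note that $\beta\le1$. We say that an event is \emph{likely} if its probability over the data is at least $1-e^{-cd}$. It is likely that $|a_j|\le2\sqrt d$ for all $j$.

\begin{proposition}\label{p:iso}
For each fixed $\beta\le\beta_r$, it is likely that the following hold for every choice of flips.
\begin{enumerate}\itemsep0pt
\item[(a)] $\pi_\beta$ is within total variation $e^{-cd}$ of a density with Poincar\'e constant at most $C$.
\item[(b)] For all $\Delta>0$, the $\pi_\beta$-probability that $|a_j^\top\theta|\le\Delta$ for at least three indices $j$ is at most $Cn^{12}\Delta^3+e^{-cd}$.
\end{enumerate}
\end{proposition}

Put $\lambda=\beta n$. The case $\lambda\le c_0d$ will follow from Corollary~\ref{c:rip}. Until Section~\ref{s:assemble} we assume $\lambda>c_0d$. We use small constants $\tau,\delta,\gamma$, chosen in this order, each small in terms of the earlier ones. Constants $c,C$ in bounds that display these parameters do not depend on them.

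\subsection{Locating the mass}

Take $\theta^\star=e_1$ and write $a_j=(b_j,g_j)\in\R\times\R^{d-1}$. Let $F(\vartheta)$ be the population error, before flips, of a classifier at angle $\vartheta$ from $\theta^\star$. Polar coordinates in the plane of the two classifiers show that $F'(\vartheta)$ is an absolute constant times $\E\,q(R\sin\vartheta)$. Here $R$ is the length of a standard Gaussian vector in $\R^2$.

Concavity gives $\min(1,R)q(s)\le q(Rs)\le\max(1,R)q(s)$ and $0\le sq'(s)\le q(s)$. For acute $\vartheta$ it follows that
\begin{equation}\label{e:F}
F'\asymp q(\vartheta),\qquad 0\le F''\le F'\cot\vartheta,\qquad |F'''|\le Cq(\vartheta)/\vartheta^2 .
\end{equation}
For the last bound, and for smoothness of $F$, differentiate the density of $R\sin\vartheta$ instead of $q$.

Let $\mathcal F=\lambda F-d\log\sin\vartheta$. On acute angles $\mathcal F''\ge d/\sin^2\vartheta$, and on obtuse angles $\mathcal F$ is increasing. Its minimizer $\vartheta_0$ solves $\lambda F'(\vartheta_0)\tan\vartheta_0=d$. Put $\rho=\tan\vartheta_0$ and $\bar q=q(\rho)$. From $c_0d<\lambda\le d/(rq(r))$ we obtain
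\begin{equation}\label{e:scales}
cr\le\rho\le C,\qquad \lambda\rho\bar q\asymp d,\qquad \beta N\le\gamma\,\bar q^{10}d .
\end{equation}
The last inequality uses $\bar q\ge cq(r)$ and the lower bound on $n$, with $C_*$ large in terms of $\gamma$. If $\beta=\beta_r$, then $\rho\asymp r$.

On $\{\theta_1>0\}$ we use the chart $\theta/\theta_1=(1,\sigma x)$, where $\sigma=\rho/\sqrt d$ and $x\in\R^{d-1}$. In this chart the density of $\pi_\beta$ is proportional to $e^{-\beta\err}(1+\sigma^2|x|^2)^{-d/2}$. Let
\[
\mathcal S_\tau=\big\{x:\big||x|/\sqrt d-1\big|\le\tau\big\}.
\]

\begin{lemma}\label{l:loc}
It is likely that, for all flips, $\pi_\beta(\theta_1>0,\ x\in\mathcal S_\tau)\ge1-e^{-c\tau^2d}$.
\end{lemma}

\begin{proof}
Apply (F3) to the sets of examples on which $\theta$ errs and $\theta^\star$ does not, and to those on which the reverse happens. Each has probability at most $\vartheta$. The flips contribute at most $2m$. Uniformly in $\theta$, \eqref{e:scales} then gives
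\[
\beta\big|\err(\theta)-\err(\theta^\star)-n(F(\vartheta)-F(0))\big|\le C\beta(\sqrt{n\vartheta N}+N)\le C\sqrt\gamma\,d\,(1+\vartheta/\vartheta_0).
\]
Put $\mathcal D=\mathcal F-\mathcal F(\vartheta_0)$. Up to this error in the exponent, the angle has density proportional to $e^{-\mathcal D}/\sin^2\vartheta$. Since $\lambda(F(\vartheta_0)-F(0))\le d$, we have $\sin^{-2}\vartheta\le C\vartheta_0^{-2}e^{2\mathcal D/d}$.

The stated event contains all angles within $c\tau\vartheta_0$ of $\vartheta_0$. Outside it, the convexity and monotonicity of $\mathcal F$ give $\mathcal D\ge c\tau^2d(1+\vartheta/\vartheta_0)$. On the other hand, $\mathcal D\le1$ within $\vartheta_0/d$ of $\vartheta_0$. Comparing the integrals over these two ranges proves the lemma when $\sqrt\gamma\ll\tau^2$.
\end{proof}

This proves part (ii) of Theorem~\ref{t:01}.

\subsection{A reference potential}

In the chart, the population potential is $u(|x|)$, where
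\[
u(s)=\lambda F(\arctan\sigma s)+\tfrac d2\log(1+\sigma^2s^2)=\mathcal F(\arctan\sigma s)+d\log(\sigma s).
\]
Thus $u'(\sqrt d)=\sqrt d$ and $u''(\sqrt d)=p-1$, where $p=\mathcal F''(\vartheta_0)\sigma^2\cos^4\vartheta_0$. By \eqref{e:F} and \eqref{e:scales}, $c\le\cos^2\vartheta_0\le p\le2$. They also give $|u'''|\le C/\sqrt d$ on $[\sqrt d/2,2\sqrt d]$.

Put $\omega=p/20$ and $\zeta(t)=t(1-t^2)_+^3$, so that $|\zeta|,|\zeta'|\le1$. Define $v$ by
\[
v(\sqrt d)=u(\sqrt d),\qquad v'(s)=s+(p-2)\,\omega\sqrt d\;\zeta\big((s/\sqrt d-1)/\omega\big).
\]
Then $v$ agrees with $u$ to second order at $\sqrt d$, and
\[
\tfrac12\le v'/s\le2,\qquad p-1\le v''\le3,\qquad |v'''|\le C/\sqrt d .
\]
Outside $\mathcal S_\omega$, the Hessian of $v(|x|)$ is the identity.

\begin{lemma}\label{l:her}
There is a constant $\nu\in(0,1/4)$ with the following property. Let $U=v(|x|)+W$, where $W$ is bounded and $C^2$, $|\nabla W|\le\nu\sqrt d$ and $\|\nabla^2W\|\le\nu$. Then every section of $e^{-U}$ of codimension at most $\nu d$ has Poincar\'e constant at most $C$.
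\end{lemma}

\begin{proof}
Let the subspace have dimension $D$, and use polar coordinates about its point nearest the origin. For $f\in C_c^\infty$, let $\phi$ be its radial derivative, $\nabla_Tf$ its tangential gradient and $H$ its Hessian. By (F1), it suffices to prove
\begin{equation}\label{e:sph}
\E\big[\|H\|_F^2+\nabla f^\top\nabla^2U\,\nabla f\big]\ge c\,\E|\nabla f|^2
\end{equation}
conditionally on each sphere of radius $t$ in these coordinates. On such a sphere $|x|$ is constant, so the conditional density is proportional to $e^{-W}$. Pointwise,
\begin{equation}\label{e:hess}
\nabla f^\top\nabla^2U\,\nabla f\ge\tfrac12|\nabla_Tf|^2+\min(v'',\tfrac12)\,\phi^2-\nu|\nabla f|^2 .
\end{equation}
This proves \eqref{e:sph} for spheres outside $\mathcal S_\omega$.

For a sphere inside $\mathcal S_\omega$ we have $t\le(1+\omega)\sqrt d$. Let $\Delta_T$ be its Laplacian and $\operatorname{tr}_T$ the tangential trace. Then
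\[
\frac{D-1}t\,\phi=\operatorname{tr}_TH-\Delta_Tf,\qquad |\nabla_T\phi|\le\|H\|_F+\frac{|\nabla_Tf|}t .
\]
Multiply the identity by $\phi$ and integrate by parts on the sphere. Writing $\|\cdot\|_2$ for conditional $L^2$ norms, with the Frobenius norm for $H$, we get
\[
\frac{D-1}t\|\phi\|_2^2\le\sqrt D\,\|\phi\|_2\|H\|_2+\Big(\|H\|_2+\frac{\|\nabla_Tf\|_2}t+\nu\sqrt d\,\|\phi\|_2\Big)\|\nabla_Tf\|_2 .
\]
Recall that $D\ge(1-\nu)d-1$. For $\nu\ll\omega$ and large $d$, it follows that
\[
\|\phi\|_2^2\le(1+2\omega)\|\phi\|_2\|H\|_2+C\nu\big(\|H\|_2^2+\|\nabla f\|_2^2\big).
\]
Hence $\|H\|_2^2\ge(1-5\omega)\|\phi\|_2^2-C\nu\|\nabla f\|_2^2$. Add this to the expectation of \eqref{e:hess}. Apart from the $O(\nu)$ terms, the coefficient of $\|\phi\|_2^2$ is at least $\min(p,3/2)-p/4\ge p/2$. This proves \eqref{e:sph} for small $\nu$.
\end{proof}

\subsection{Bounding the derivatives of the smoothed loss}

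Fix a smooth $\varphi:\R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Set
\[
s_j=y_j(b_j+\sigma g_j^\top x),\qquad h=\delta\bar q^3\rho,\qquad h'=\delta^{1/3}\bar q\rho .
\]
For large $C_*$ we have $1/n\le h\le h'$. Define
\[
\mathcal R(x)=\beta\sum_j\varphi(s_j/h)-\lambda F(\arctan\sigma|x|).
\]

\begin{lemma}\label{l:der}
It is likely that, for all flips, $\|\nabla^i\mathcal R\|\le C(\delta+\sqrt\gamma/\delta^2)\,d^{1-i/2}$ on $\mathcal S_{1/2}$ for $i=1,2$.
\end{lemma}

\begin{proof}
\emph{The mean.} Before flips, $(b_j,y_j)$ is independent of $g_j$. So $\E\mathcal R(x)=\lambda\,\E K(\sigma|x|G)$, where $G\sim N(0,1)$ and
\[
K(t)=\E\big[\varphi(y_1(b_1+t)/h)-\one\{y_1(b_1+t)<0\}\big]\in[0,h].
\]
Differentiating the Gaussian density of $\sigma|x|G$ gives $\|\nabla^i\E\mathcal R\|\le C\lambda h\,d^{-i/2}\le C\delta d^{1-i/2}$.

\emph{The fluctuations.} Fix $x$ and a unit vector $e$. The $i$th derivative of $\varphi(s_j/h)$ along $e$ is $(\sigma/h)^iY_j$, where
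\[
|Y_j|\le CX_j,\qquad X_j=\one\{|s_j|\le h\}\big(1+(g_j^\top e)^2\big).
\]
The variable $X_j$ does not depend on the label. Integrating over $b_j$ first gives $\E[e^{X_j/4};X_j>0]\le Ch$. By Bernstein's inequality, the unflipped sum $\sum Y_j$ is within $C(\sqrt{nht}+t)$ of its mean with probability at least $1-2e^{-t}$.

For any $T>0$, the flips change this sum by at most $C(mT+\sum_j(X_j-T)_+)$. Since $\E e^{(X_j-T)_+/4}\le1+Ch/T$, we have $\sum_j(X_j-T)_+\le C(nh/T+t)$ with probability at least $1-e^{-t}$. Take $T=\sqrt{nh/N}$ and $t=Cd\log n$.

When all $|g_j|\le2\sqrt d$, the sum $\sum Y_j$ is $n^{O(1)}$-Lipschitz in $(x,e)$ for every labeling. Its mean is also $n^{O(1)}$-Lipschitz. A union bound over a net of size $n^{O(d)}$ therefore makes the estimates uniform. By \eqref{e:scales},
\[
\|\nabla^i(\mathcal R-\E\mathcal R)\|\le C(\sigma/h)^i\beta(\sqrt{nhN}+N)\le C(\delta\bar q^3\sqrt d)^{-i}\sqrt\gamma\,\bar q^6d .
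\]
This proves the lemma.
\end{proof}

\subsection{Bounding the incoherence}

Take $k=\lfloor\nu d\rfloor-1$, and define $\Pi_I$ and $e_{j,I}$ from the vectors $g_j$.

\begin{lemma}\label{l:slab}
For each fixed $\tilde h\ge1/n$, it is likely that for all $x$ and all $|I|\le k$,
\[
\Big\|\sum_{j\notin I}e^{-|s_j|/\tilde h}\,e_{j,I}e_{j,I}^\top\Big\|\le C\,\frac{n\tilde h+N}d .
\]
\end{lemma}

\begin{proof}
We have $|s_j|\ge|a_j^\top\theta|$, where $\theta$ is the unit vector along $(1,\sigma x)$. Fix $I$ and unit vectors $\theta,e$, and condition on $(g_i)_{i\in I}$. The variables
\[
Y_j=d\,\exp(-|a_j^\top\theta|/\tilde h)\,(e_{j,I}^\top e)^2,\qquad j\notin I,
\]
are independent and at most $d$. Except with probability $e^{-cd}$, we have $|\Pi_Ig_j|^2\ge d/4$. In that case $Y_j\le4e^{-|G|/\tilde h}(G^2+G'^2)$, where $G=a_j^\top\theta$ and $G'$ are independent standard Gaussians. For a small constant $c'$ it follows that
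\[
\E e^{c'Y_j}\le1+C\tilde h+e^{(c'-c)d}\le1+C\tilde h+1/n .
\]
So $\sum_jY_j\le C(n\tilde h+t)$ with probability at least $1-e^{-t}$. Take $t=Cd\log n$, and a union bound over $I$, an $n^{-3}$-net for $\theta$ and a $1/4$-net for $e$. Rounding $\theta$ to the net changes each exponential weight by a bounded factor.
\end{proof}

\subsection{Proof of Proposition \ref{p:iso}}\label{s:assemble}

\emph{Part (a).} If $\lambda\le c_0d$, apply Corollary~\ref{c:rip}(b) with $U=|\theta|^2/2$. Assume now that $\lambda>c_0d$.

Let $\chi$ be a radial cutoff equal to $1$ on $\mathcal S_\tau$, supported in $\mathcal S_{2\tau}$, and satisfying $\|\nabla^i\chi\|\le C(\tau\sqrt d)^{-i}$. Fix $x_0\in\mathcal S_\tau$ and set
\[
W=\chi\cdot\big(u(|x|)-v(|x|)+\mathcal R(x)-\mathcal R(x_0)\big),\qquad U=v(|x|)+W .
\]
Choose $\delta$ and $\gamma$ so that $\delta+\sqrt\gamma/\delta^2\le\tau^3$. Any two points of $\mathcal S_{2\tau}$ are joined within it by a path of length $O(\sqrt d)$. Taylor's theorem and Lemma~\ref{l:der} therefore give
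\[
\|\nabla^iW\|\le C\tau^{3-i}d^{1-i/2},\qquad i=0,1,2 .
\]
For small $\tau$, Lemma~\ref{l:her} applies. After rescaling $x$ by a constant, $U$ satisfies Assumption~\ref{a:1} with $\kappa\le C$.

Next put
\[
w_j=\exp\big(\beta\varphi(s_j/h)-\beta\one\{s_j<0\}\big)-1,\qquad \hat w_j=6\beta e^{-|s_j|/h'} .
\]
Then $0\le w_j\le6\beta e^{-|s_j|/h}\le\hat w_j$. Lemma~\ref{l:slab} and \eqref{e:scales} give
\[
\Phi(w)\le C\delta\bar q^2,\qquad \Phi(\hat w)\le C\delta^{1/3},\qquad \ell\le C\rho/h'=C/(\delta^{1/3}\bar q).
\]
So $\Lambda\le C\delta^{1/3}$, and Assumption~\ref{a:2} holds for small $\delta$. By Theorem~\ref{t:main}, the measure $\tilde\pi\propto e^{-U}\prod_j(1+w_j)$ has Poincar\'e constant at most $C$.

On $\mathcal S_\tau$, the density of $\tilde\pi$ is proportional to the density of $\pi_\beta$ in the chart. We check that $\tilde\pi$ also concentrates there. Under the density proportional to $e^{-v(|x|)}$, the radius has potential $v(s)-(d-2)\log s$. This function is $(p/2)$-strongly convex, with minimizer $\sqrt d+O(1)$. So the complement of $\mathcal S_\tau$ has mass at most $e^{-c\tau^2d}$. Since $|W|\le C\tau^3d$ and $\sum w_j\le C\delta d$, passing to $\tilde\pi$ multiplies this mass by at most $e^{C\tau^3d}$. For small $\tau$, Lemma~\ref{l:loc} now shows that $\tilde\pi$ and the law of $x$ under $\pi_\beta$ are within total variation $e^{-cd}$.

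Under $\pi_\beta$, the length $|\theta|$ is independent of the direction and has the $\chi_d$ law. Conditioned on $|\theta|\le2\sqrt d$, this law is $1$-strongly log-concave. The map $(|\theta|,x)\mapsto\theta$ is $C$-Lipschitz on this range. The image of the product of the conditioned law with $\tilde\pi$ proves (a).

\medskip\noindent\emph{Part (b).} In both temperature ranges $k\le d/4$. A standard Gaussian vector in dimension at least $d/2$ has length below $1/n$ with probability at most $n^{-d/2}$. By a union bound, it is likely that each $a_j$ is at distance at least $1/n$ from the span of any $k+2$ others. The same holds for the $g_j$.

If $\lambda\le c_0d$, apply Lemma~\ref{l:anti} to $\pi_\beta$ with $\varrho=1/n$. Otherwise apply it to $\tilde\pi$ with $\varrho=cn^{-3}$, using $\sigma\ge n^{-2}$. Outside a set of mass $e^{-cd}$ we have $\theta_1\ge1$, and then $|s_j|\le|a_j^\top\theta|$. In both cases, summing over triples gives (b). \qed

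\subsection{Bounding the conductance of MALA}

We now prove part (i) of Theorem~\ref{t:01}. For small $c_*$, it is likely that Proposition~\ref{p:iso} holds at all $n$ temperatures of Algorithm~2. Set $s=\eps/(10n)$ and $\eta=s/n^{16}$. Fix a stage, with target $\pi$ and kernel $K$.

Call $\theta$ \emph{good} if $|\theta|\le2\sqrt d$ and at most two indices satisfy $|a_j^\top\theta|\le6d\eta$. By (b), the remaining points have mass at most $Cn^{15}\eta^3+e^{-cd}$. This is $o(\eta^2s)$ as $d\to\infty$, provided $c_*$ is small.

From a good point, a proposal with $|Z|\le2\sqrt d$ moves by at most $3\eta\sqrt d$. It changes $\err$ by at most $2$, so it is accepted with probability at least $c$. The proposals from two points at distance at most $\eta$ overlap by a constant. Hence, for some constant $c_1>0$, any two such good points satisfy
\[
\|K(\theta,\cdot)-K(\theta',\cdot)\|_{\rm TV}\le1-2c_1 .
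\]

Let $s<\pi(S)\le1/2$. Let $S_1\subseteq S$ and $S_2\subseteq S^c$ consist of the good points that cross to the other side with probability less than $c_1$. These two sets are at distance at least $\eta$. Let $S_3$ be the complement of their union. We claim that $\pi(S_3)\ge c\eta^2\pi(S)$. This is clear if $\pi(S_3)\ge\pi(S)/2$. Otherwise $\pi(S_1)\ge\pi(S)/2$ and $\pi(S_2)\ge1/4$, and the claim follows by applying (a) to the function $\min(1,\operatorname{dist}(\cdot,S_1)/\eta)$. By reversibility,
\[
\int_SK(\theta,S^c)\,d\pi\ge\frac{c_1}2\big(\pi(S_3)-o(\eta^2s)\big)\ge c\eta^2\pi(S).
\]

Since $\beta\le1$ and $0\le\err\le n$, the target of the previous stage is at most $e\pi$. By (F4), taking $i_{\max}=\lceil C\eta^{-4}\log(n/\eps)\rceil$ makes each stage add at most $\eps/n$ to the total variation error. Summing over the $n$ stages completes the proof. \qed

\appendix
\section{Standard facts}

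In (F1) and (F2), $\mu\propto e^{-U}$ is a probability measure on a Euclidean space, $U$ is $C^2$, and $\mathcal L=\Delta-\nabla U\cdot\nabla$.

\begin{description}
\item[(F1)] The set $\mathcal L(C_c^\infty)$ is dense among the mean-zero functions in $L^2(\mu)$. For $\phi\in C_c^\infty$, Bochner's formula states that $\E(\mathcal L\phi)^2=\E[\|\nabla^2\phi\|_F^2+\nabla\phi^\top\nabla^2U\nabla\phi]$. If this is always at least $\alpha\E|\nabla\phi|^2$, the Poincar\'e constant is at most $1/\alpha$ \cite{BGL,CFM}.

\item[(F2)] If $\nabla^2U\succeq-KI$ with $K\ge0$, and the Poincar\'e constant is at most $1$, then $\psi_\mu\ge c/\sqrt{1+K}$ \cite{Led}. By the coarea formula, $\Var f\le\psi_\mu^{-1}\E|\nabla f|$ for Lipschitz $f$ with values in $[0,1]$.

\item[(F3)] Take $n\ge d\ge2$ independent samples from a law $P$, and a class of sets of VC dimension $O(d)$. With probability at least $1-n^{-d}$, the number of samples in each set $A$ of the class differs from $nP(A)$ by at most $C(\sqrt{nP(A)d\log n}+d\log n)$ \cite{BBL}.

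\item[(F4)] Let $K$ be a lazy kernel, reversible for a density $\pi$. Suppose that $\int_SK(\theta,S^c)\,d\pi\ge\Psi\,(\pi(S)-s)$ whenever $s<\pi(S)\le1/2$. If $\mu_0\le M\pi$, then $\|\mu_0K^i-\pi\|_{\rm TV}\le Ms+M(1-\Psi^2/2)^i$ \cite{LS}.
\end{description}

\end{document}
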